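\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sdim}{\mathcal{S}\mathrm{dim}}
\newcommand{\gkdim}{\mathrm{GKdim}}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}
\title{A short computation of the spectral dimension\\ of type A quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral dimension of a compact quantum group measures how summable an
equivariant spectral triple on its $L_2$-space can be. Chakraborty and Pal
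found that it is $\ell(\ell+2)$ for $SU_q(\ell+1)$. We give a short proof,
in which the eigenvalues of an equivariant Dirac operator are bounded by
applying the Leibniz rule to a product of unitary matrices. The same argument
identifies the spectral dimension of any compact matrix quantum group with the
Gelfand--Kirillov dimension of its Hopf algebra.
\end{abstract}

\section{Introduction}

In noncommutative geometry, dimension is read off from the growth of the
eigenvalues of a Dirac operator. An algebra has many Dirac operators, so an
invariant can be obtained only by comparing all the members of some natural
class. Chakraborty and Pal (\cite{cp}) took the class of equivariant operators
on the $L_2$-space of a homogeneous space of a compact quantum group, and
called the infimum of their degrees of summability the spectral dimension.
Their main theorem says that for $SU_q(\ell+1)$ acting on itself this number is
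$\ell(\ell+2)$.

The difficult half is the lower bound, which concerns every equivariant Dirac
operator. In \cite{cp} the operator is diagonalised, its commutators are
estimated through the asymptotics of Clebsch--Gordan coefficients, and the
eigenvalues are bounded along paths in a graph of Gelfand--Tsetlin tableaux.
Saurabh (\cite{sau}) later formulated a path method in terms of a growth graph
and a length operator, and Guin and Saurabh (\cite{gs}) applied it to
$U_q(2)$. That method still needs suitable vectors in each irreducible
representation, and estimates for the norms of their products with the
generators.

Here we do not decompose products into irreducibles in order to estimate them.
Let $u$ be the fundamental unitary and let $w=(u^{\otimes n})^*$. Since $w$ is
a product of $n$ unitaries, its commutator with a Dirac operator $D$ has norm
$O(n)$. If $D$ is equivariant, then applying $D$ to the entries of $w$ amounts
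to multiplying $w$ on the right by a scalar matrix $T$. As $w$ is unitary, it
follows that $\|T\|=O(n)$. This bounds all the eigenvalues of $D$ on the span of
the entries of $w$, and the dimension of that span is the number of monomials
of degree $n$ in $(\ell+1)^2$ variables. The parameter $q$ plays no part in the
estimate.

The model for this argument is the case of the dual of a discrete group, where
$w$ is a single group element; both that case and the length operator that we
use for the upper bound go back to Connes (\cite{con}). Length operators were
studied for filtered $C^*$-algebras by Ozawa and Rieffel (\cite{or}) and for
quantum groups by Bhowmick, Voigt and Zacharias (\cite{bvz}), and our proof of
the upper bound is the usual one. Neshveyev and Tuset (\cite{nt}, section~3)
express the commutators of their equivariant Dirac operator through finite
dimensional representations, in a way related to ours. The growth of the
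filtration is also known (\cite{bv}, \cite{dpr}), but we include a direct
count. What we contribute is the estimate in proposition~\ref{pr:bound}.

Section~2 fixes the definitions and puts equivariance in algebraic form.
Section~3 proves the theorem. Its only inputs from the theory of quantum
groups are the Peter--Weyl theory and the fact that $SU_q(\ell+1)$ has the
classical dimensions and fusion rules. Section~4 records what the argument
gives for other quantum groups.

\section{The Invariant}

Let $G$ be a compact quantum group, with $C(G)$ taken in its universal form,
and with comultiplication $\Delta$, counit $\epsilon$ and Haar state $h$. Let
$\cla$ be the Hopf $*$-algebra spanned by the entries of the finite dimensional
unitary representations, and let $\pi$ be the GNS representation of $h$ on
$\clh=L_2(G)$. The state $h$ is faithful on $\cla$, so we regard $\cla$ as a
dense subspace of $\clh$, and we write $\Omega$ for $1$ viewed as a vector.

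We use the Peter--Weyl theory (\cite{wor98}) in the following form. For an
irreducible representation $\lambda$, the span $\clh_\lambda$ of its entries has
dimension $(\dim\lambda)^2$ and satisfies
$\Delta(\clh_\lambda)\subseteq\clh_\lambda\otimes\clh_\lambda$. The space $\cla$
is the orthogonal direct sum of the $\clh_\lambda$. The entries of a finite
dimensional unitary representation $v$ span the sum of those $\clh_\lambda$ for
which $\lambda$ occurs in $v$.

Let $U$ be the right regular representation. Its slices
$U_\omega=(\id\otimes\omega)U$, for $\omega\in C(G)^*$, are the bounded
operators on $\clh$ given by
\[
U_\omega a=(\id\otimes\omega)\Delta(a),\qquad a\in\cla.
\]

\begin{dfn}[\cite{cp}]
An \textbf{equivariant Dirac operator} is a self-adjoint operator $D$ on $\clh$
with compact resolvent such that
\begin{enumerate}
\item $[D,\pi(a)]$ is bounded for every $a\in\cla$,
\item $D\otimes I$ commutes with $U$, or equivalently, $D$ commutes with every
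$U_\omega$.
\end{enumerate}
It is \textbf{$p$-summable} if $(I+D^2)^{-p/2}$ is of trace class. The
\textbf{spectral dimension} $\sdim(G)$ is the infimum of those $p>0$ for which
a $p$-summable equivariant Dirac operator exists.
\end{dfn}

This is the invariant of \cite{cp} for the action of $G$ on itself. The algebra
used there is $\{a\in C(G):\Delta(a)\in C(G)\otimes_{alg}\cla\}$, and applying
$\epsilon\otimes\id$ shows that it is $\cla$. We write
$\mu_1(D)\leq\mu_2(D)\leq\cdots$ for the eigenvalues of $|D|$, repeated
according to multiplicity. Thus $D$ is $p$-summable if and only if
$\sum_k(1+\mu_k(D))^{-p}<\infty$.

\begin{lmma}\label{lm:conv}
Let $D$ be an equivariant Dirac operator. Then $\cla$ lies in the domain of
$D$, and there is a linear functional $\varphi$ on $\cla$ such that
\[
Da=(\varphi\otimes\id)\Delta(a),\qquad a\in\cla.
\]
\end{lmma}
\prf
Given $\lambda$, choose $b\in\clh_\lambda$ with $h(b^*a)=\epsilon(a)$ for all
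$a\in\clh_\lambda$. For $\omega=h(b^*\,\cdot\,)$, the operator $U_\omega$ is the
orthogonal projection onto $\clh_\lambda$. So the finite dimensional space
$\clh_\lambda$ reduces $D$, and hence $D$ is defined on $\cla$ and maps it into
itself. For $a\in\cla$, the equalities $U_\omega Da=DU_\omega a$ for all
$\omega$ say that $\Delta(Da)=(D\otimes\id)\Delta(a)$. Now apply
$\epsilon\otimes\id$ and put $\varphi=\epsilon\circ D$.
\qed

\section{$SU_q(\ell+1)$ action on itself}

Let $0<q<1$, $\ell\geq1$, $N=\ell+1$ and $d=N^2-1=\ell(\ell+2)$. For
$G=SU_q(N)$, the $*$-algebra $\cla$ is generated by the entries of a unitary
$N\times N$ matrix $u$, with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$,
subject to
\begin{equation}\label{eq:det}
\sum_{\sigma\in S_N}(-q)^{\inv(\sigma)}u_{j_1\sigma(1)}\cdots u_{j_N\sigma(N)}
=\begin{cases}(-q)^{\inv(j_1,\ldots,j_N)}&\mbox{if the $j_k$ are distinct},\\
0&\mbox{otherwise},\end{cases}
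\end{equation}
where $\inv$ counts inversions. Let $V_n$ be the span of the products of
exactly $n$ entries of $u$, that is, of the entries of $u^{\otimes n}$. Put
\[
F_n=V_0+V_1+\cdots+V_n,\qquad V_0=\bbc1,\qquad F_{-1}=0.
\]
We have
\begin{equation}\label{eq:facts}
1\in V_N,\qquad u_{im}^*\in V_\ell\quad(1\leq i,m\leq N).
\end{equation}
The first assertion is (\ref{eq:det}) with $j_k=k$. For the second, let
$j_2,\ldots,j_N$ be the indices other than $i$, multiply (\ref{eq:det}) on the
left by $u_{j_1m}^*$, sum over $j_1$ and use $u^*u=1$. In particular,
$\cla=\bigcup_nF_n$.

We begin with the main estimate.

\begin{ppsn}\label{pr:bound}
Let $D$ be an equivariant Dirac operator. There are constants $c_0,c_1\geq0$
such that, for every $n\geq 0$, at least $\dim F_n$ eigenvalues of $D$, counted
with multiplicity, have absolute value at most $c_0+c_1n$.
\end{ppsn}
\prf
By lemma~\ref{lm:conv}, $\Omega$ is an eigenvector of $D$. After subtracting a
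real scalar from $D$ we may assume that $D\Omega=0$, and we then prove the
claim with $c_0=0$.

For an $m\times m$ matrix $x$ over $\cla$, let $\partial x$ be the bounded
operator on $\bbc^m\otimes\clh$ with entries $[D,\pi(x_{ij})]$. Then
$\partial(xy)=(\partial x)\pi(y)+\pi(x)(\partial y)$. Put
$c_1=\|\partial(u^*)\|$. Fix $n\geq1$ and let
\[
w=(u^{\otimes n})^*=u_{[n]}^*\cdots u_{[1]}^*\in M_N(\bbc)^{\otimes n}\otimes\cla,
\]
where $u_{[k]}$ is $u$ with its matrix leg in the $k$-th position. Each factor
is unitary and has $\|\partial(u_{[k]}^*)\|=c_1$. Therefore
\begin{equation}\label{eq:leibniz}
\|\partial w\|\leq c_1n.
\end{equation}

Since $w$ is the adjoint of a representation, one has
$\Delta(w_{ij})=\sum_k w_{kj}\otimes w_{ik}$. So lemma~\ref{lm:conv} gives
\begin{equation}\label{eq:T}
Dw_{ij}=\sum_k w_{ik}T_{kj},\qquad\mbox{where }T_{kj}=\varphi(w_{kj})\in\bbc.
\end{equation}
As $D\Omega=0$, the left hand side equals $[D,\pi(w_{ij})]\Omega$. Hence
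\[
(\partial w)(\xi\otimes\Omega)=\pi(w)(T\xi\otimes\Omega),
\qquad \xi\in(\bbc^N)^{\otimes n}.
\]
But $\pi(w)$ is unitary, so (\ref{eq:leibniz}) yields $\|T\|\leq c_1n$.

The entries of $w$ span $V_n^*=\{a^*:a\in V_n\}$, which is $D$-invariant by
(\ref{eq:T}). Iterating (\ref{eq:T}) gives $f(D)w_{ij}=(wf(T))_{ij}$ for every
polynomial $f$. Taking $f$ to be the characteristic polynomial of $T$, we see
that every eigenvalue of $D$ on $V_n^*$ is an eigenvalue of $T$. As $D$ is
self-adjoint, $V_n^*$ is thus spanned by eigenvectors with eigenvalues in
$[-c_1n,c_1n]$. The same is then true of $V_0^*+\cdots+V_n^*$, which has
dimension $\dim F_n$.
\qed

This bound is attained by the length operator. Let $Q_n$ be the orthogonal
projection onto $F_n\ominus F_{n-1}$, with $Q_n=0$ for $n<0$, and let
$L=\sum_n nQ_n$. Its eigenvalues are
\begin{equation}\label{eq:muL}
\mu_k(L)=\min\{n:\dim F_n\geq k\}.
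\end{equation}

\begin{ppsn}\label{pr:length}
The operator $L$ is an equivariant Dirac operator. If some equivariant Dirac
operator is $p$-summable, then so is $L$.
\end{ppsn}
\prf
Each $F_n$ is a finite sum of spaces $\clh_\lambda$. So $L$ is self-adjoint,
has compact resolvent and has $\cla$ as a core. It is a scalar on each
$\clh_\lambda$, and therefore commutes with every $U_\omega$.

Let $x=\pi(u_{ij})$. Then $xF_n\subseteq F_{n+1}$, and
$x^*F_n\subseteq F_{n+\ell}$ by (\ref{eq:facts}). Thus $Q_{n+k}xQ_n=0$ unless
$-\ell\leq k\leq1$, and on $\cla$ we have
\[
[L,x]=\sum_{k=-\ell}^{1}k\sum_{n}Q_{n+k}xQ_n.
\]
Each inner sum has norm at most $\|x\|$, because its terms act on mutually
orthogonal subspaces and have mutually orthogonal ranges. So $[L,x]$ is
bounded, and by the Leibniz rule so is $[L,\pi(a)]$ for every $a\in\cla$.

Finally, for any equivariant Dirac operator $D$, proposition~\ref{pr:bound} and
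(\ref{eq:muL}) give $\mu_k(D)\leq c_0+c_1\mu_k(L)$ for all $k$. This proves the
second assertion.
\qed

It remains to count. We use Woronowicz's theorem (\cite{wor88}) that the
irreducible representations of $SU_q(N)$ and of $SU(N)$ are labelled by the
same Young diagrams, with $u$ corresponding to the defining representation, and
that dimensions and tensor product multiplicities are the same for the two.

\begin{lmma}\label{lm:count}
For all $n\geq0$, one has $(n+1)^d/d!\leq\dim F_n\leq N(n+1)^d$.
\end{lmma}
\prf
The dimension of $V_n$ is the sum of $(\dim\lambda)^2$ over the distinct
irreducibles $\lambda$ occurring in $u^{\otimes n}$, so we may compute it for
$SU(N)$. There $V_n$ consists of the restrictions to $SU(N)$ of the homogeneous
polynomials of degree $n$ in the $N^2$ matrix entries. Restriction is injective.
Indeed, a homogeneous polynomial $f$ that vanishes on $SU(N)$ vanishes on
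$U(N)=\bbt\cdot SU(N)$. The entire function $X\mapsto f(e^{iX})$ then vanishes
on Hermitian matrices, hence everywhere, and so $f=0$. Therefore
\[
\dim V_n=\binom{n+d}{d}=\prod_{j=1}^d\frac{n+j}{j},
\]
which increases with $n$ and lies between $(n+1)^d/d!$ and $(n+1)^d$. By
(\ref{eq:facts}) we have $V_k\subseteq V_{k+N}$, so $F_n$ is the sum of the
$V_k$ with $n-N<k\leq n$ and $k\geq 0$. Thus
$\dim V_n\leq\dim F_n\leq N\dim V_n$.
\qed

\begin{thm}\label{th:main}
For $SU_q(\ell+1)$ acting on itself, a $p$-summable equivariant Dirac operator
exists if and only if $p>\ell(\ell+2)$. In particular,
$\sdim(SU_q(\ell+1))=\ell(\ell+2)$.
\end{thm}
\prf
By (\ref{eq:muL}) and lemma~\ref{lm:count},
\[
(k/N)^{1/d}-1\leq\mu_k(L)\leq(d!\,k)^{1/d}.
\]
So $L$ is $p$-summable exactly when $\sum_kk^{-p/d}<\infty$, that is, when
$p>d$. Now apply proposition~\ref{pr:length}.
\qed

\section{Compact matrix quantum groups}

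Now let $G$ be any compact matrix quantum group. Adding its conjugate to a
fundamental representation, we get a unitary representation $u$ whose entries
generate $\cla$ as an algebra and span a $*$-invariant space. Define $V_n$,
$F_n$ and $L$ as before. The Gelfand--Kirillov dimension of $\cla$ is
\[
\gkdim(\cla)=\inf\{\gamma>0:\dim F_n=O(n^\gamma)\},
\]
where the infimum of the empty set is $\infty$.

\begin{thm}\label{th:general}
For every compact matrix quantum group $G$, one has $\sdim(G)=\gkdim(\cla)$.
\end{thm}
\prf
The proofs of propositions~\ref{pr:bound} and~\ref{pr:length} used the relations
(\ref{eq:det}) only to know that $u_{ij}^*\in V_\ell$. They therefore apply
here, with $\ell$ replaced by $1$, and $\sdim(G)$ is the infimum of the $p$ for
which $L$ is $p$-summable. If $\dim F_n=O(n^\gamma)$, then (\ref{eq:muL}) gives
$k\leq C(1+\mu_k(L))^\gamma$ for a constant $C$, so $L$ is $p$-summable for all
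$p>\gamma$. Conversely, if $L$ is $p$-summable, then
\[
(1+n)^{-p}\dim F_n\leq\sum_k(1+\mu_k(L))^{-p}<\infty,
\]
so $\dim F_n=O(n^p)$.
\qed

\begin{crlre}\label{cor:lie}
A compact Lie group $K$ has spectral dimension $\dim K$. If $K$ is connected,
simply connected and semisimple, then its $q$-deformation $K_q$, for $0<q<1$,
also has spectral dimension $\dim K$.
\end{crlre}
\prf
The algebra of representative functions on $K$ has Gelfand--Kirillov dimension
$\dim K$ (\cite{dpr}, theorem~3.1; the simply connected case is \cite{bv},
theorem~2.1). The numbers $\dim F_n$ depend only on the fusion rules and on the
dimensions of the irreducibles, and these agree for $K$ and $K_q$
(\cite{ntbook}, section~2.4).
\qed

This settles the conjecture of \cite{cp} on classical homogeneous spaces in the
case of a group acting on itself. It also answers the second question in the
introduction of \cite{sau}.

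\section{Concluding remarks}

\begin{enumerate}
\item
In \cite{cp} the operator $D$ is diagonalised by a change of basis in each
irreducible representation, and is then treated as diagonal in the
Gelfand--Tsetlin basis, in which the product formula is written. No such step
is needed here, since the matrix $T$ is allowed to be arbitrary.

\item
The pointwise eigenvalue bound of \cite{cp} follows as well. Let $\lambda$ be a
Young diagram with at most $\ell$ rows and first row $\lambda_1$. The diagram of
the conjugate representation has at most $\ell\lambda_1$ boxes, so
$\clh_\lambda\subseteq V_n^*$ for some $n\leq\ell\lambda_1$. The proof of
proposition~\ref{pr:bound} then gives
$\|D|_{\clh_\lambda}\|\leq c_0+c_1\ell\lambda_1$.

\item
Taking the adjoint in the definition of $w$ matters. For $v=u^{\otimes n}$
itself, lemma~\ref{lm:conv} puts the scalar matrix $(\varphi(v_{ij}))$ to the
left of $v$. Evaluation at $\Omega$ then controls only a Hilbert--Schmidt norm
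of this matrix, weighted by powers of $q$.

\item
The proof uses the fact that all the entries of $w$ belong to the algebra, and
theorem~\ref{th:general} does not extend to arbitrary homogeneous spaces. The
standard Podle\'s sphere has an algebra of quadratic growth, yet its spectral
dimension is $0$ (\cite{cp}, section~7).
\end{enumerate}

\end{document}
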